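\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Zmod}[1]{\Z/{#1}\Z}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\cube}{cube}

\begin{document}

\title[Cube-free sets and normal coverings]{The density of cube-free sets of integers and normal coverings}
\author{Claude}
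\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is $d$-cube-free if it does not contain all the nonempty subset sums of any sequence of length $d$. We prove the conjecture of Eberhard and Pohoata that a $3$-cube-free subset of $\{1,\dots,N\}$ has density at most $2/3+o(1)$, in the strong form that its size is at most $2N/3+2$. For general $d$ we show that the maximal density is $1-\Theta(1/(d\log d))$, rather than $1-1/d$. Our construction is periodic, and it disproves a conjecture of Meng about cyclic groups. As an application, for large $n$ the number of conjugacy classes of proper subgroups needed to cover the elements of $S_n$ or $A_n$ with more than $d$ cycles has order $n/(d\log d)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$d$-cube} generated by elements $x_1,\dots,x_d$ of an abelian group, not necessarily distinct, is the set
\[
 \cube(x_1,\dots,x_d)=\Bigl\{\sum_{i\in I}x_i:\emptyset\ne I\subset\{1,\dots,d\}\Bigr\}.
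\]
Such sets are also known as projective cubes or finite sums sets. A set is \emph{$d$-cube-free} if it contains no $d$-cube. We write $[N]=\{1,\dots,N\}$, and $f_d(N)$ for the size of the largest $d$-cube-free subset of $[N]$.

By the finite sums theorem, a special case of Rado's theorem~\cite{rado}, every finite colouring of the positive integers has a monochromatic $d$-cube. Estimating $f_d(N)$ is the corresponding density problem. A $2$-cube-free set is just a sum-free set, and $f_2(N)=\ceil{N/2}$. In general the interval $(N/d,N]$ and the set of nonmultiples of $d$ are both $d$-cube-free, and both have density about $1-1/d$.

Cube-free sets also appear in the study of the normal covering number $\gamma(G)$, the least number of proper subgroups whose conjugates cover a finite noncyclic group $G$. The sizes of the invariant sets of a permutation are the subset sums of its cycle lengths, so covering permutations by set stabilizers amounts to finding a set of integers that meets certain cubes. Eberhard and Mellon~\cite{EM} used this observation to estimate $\gamma(S_n)$ and $\gamma(A_n)$.

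Eberhard and Pohoata conjectured that $f_3(N)=(2/3+o(1))N$ (see \cite{meng} and \cite[Section~5]{EM}). Progress so far has been on more restrictive variants. Eberhard and Mellon state that they can prove the conjecture for symmetric sets. Meng~\cite{meng} proved the bound $2N/3$ for $3$-cube-free subsets of $\Zmod N$, and Ran\dj elovi\'c~\cite{ran} recently improved this to $(2/3-\eps)N$ when $3\nmid N$. Long and Wagner~\cite{LW} studied $d$-cube-free subsets of $\Zmod{2^n}$. One difficulty in the integers is the variety of examples: four quite different sets of density $2/3$ are listed in \cite{ran}.

Our first result proves the conjecture with a bounded error term.

\begin{theorem}\label{thm:three}
For every $N\ge1$ we have $2N/3\le f_3(N)\le 2N/3+2$.
\end{theorem}

The additive constant $2$ cannot be replaced by anything less than $1$. It is tempting to guess that the maximal density is $1-1/d$ for every $d$, but this fails as soon as $d\ge4$ (see Proposition~\ref{prop:two-intervals} for both statements). Our second result finds the true order of magnitude.

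\begin{theorem}\label{thm:general}
There are absolute constants $c,C>0$ such that, for every $d\ge2$ and all sufficiently large $N$,
\[
 1-\frac{C}{d\log d}\le \frac{f_d(N)}N\le 1-\frac{c}{d\log d}.
\]
Moreover, for every $d\ge2$ there is an integer $M$ such that $\Zmod M$ has a $d$-cube-free subset of density at least $1-C/(d\log d)$.
\end{theorem}

Meng~\cite{meng} conjectured that a $d$-cube-free subset of $\Zmod N$ has density at most $1-1/d$ whenever $d\mid N$. He proved this when $d=3$, when $d$ is the smallest prime factor of $N$, and when $N$ is a prime power. Taking $N=dM$ and pulling back the set in Theorem~\ref{thm:general} shows that the conjecture is false for all large $d$.

The closest earlier result to Theorem~\ref{thm:general} is due to Spencer and Erd\H{o}s~\cite{SE}. They showed that the smallest subset of $[N]$ meeting every \emph{homogeneous progression} $\{x,2x,\dots,dx\}\subset[N]$ has size asymptotic to $c_dN$, where $c_d\asymp1/(d\log d)$. These progressions are the cubes with equal generators, so the upper bound in Theorem~\ref{thm:general} follows from their work. The new part is the lower bound. It says that meeting \emph{all} $d$-cubes costs only a constant factor more than meeting this one-parameter family.

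Finally we return to normal coverings. For $G=S_n$ or $A_n$, let $\gamma_d(G)$ be the least number of proper subgroups of $G$ whose conjugates cover all elements of $G$ with more than $d$ cycles, fixed points included. Thus $\gamma_0(G)=\gamma(G)$, which has order $n$ by a theorem of Bubboloni, Praeger, and Spiga~\cite{BPS}. A guiding principle of \cite{EM} is that permutations with few cycles are the expensive ones to cover. The following theorem quantifies this.

\begin{theorem}\label{thm:groups}
Let $d\ge2$, let $n$ be sufficiently large in terms of $d$, and let $G=S_n$ or $A_n$. Then
\[
 \gamma_d(G)\asymp\frac{n}{d\log d},
\]
with absolute implied constants.
\end{theorem}

We do not determine the maximal density exactly for any $d\ge4$, and the constants in Theorem~\ref{thm:general} are far apart. This leaves the following questions.

\begin{problem}
Is $f_4(N)=(10/13+o(1))N$? Is $\limsup_{N\to\infty}(1-f_d(N)/N)$ asymptotic to the Spencer--Erd\H{o}s constant $c_d$ as $d\to\infty$?
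\end{problem}

The proofs of the first two theorems are independent. For Theorem~\ref{thm:three} we consider cubes whose generators have a fixed sum $m\in A$. This produces a sum-free subset of $\Zmod m$ of density greater than $1/3$, whose structure is constrained by Kneser's theorem. For Theorem~\ref{thm:general} we show that a cube in a finite abelian group contains either zero, or a long homogeneous progression, or a large cube with very few generators. The progressions are met by a multiplicative construction with a short period, and the large cubes by a sparse random set.

Throughout, $p$ denotes a prime, $\phi$ is Euler's function, and $\tau(n)$ is the number of divisors of $n$. Constants implied by $O$, $\ll$, and $\asymp$ are absolute.

\section{Some simple bounds}

We begin with the basic examples. When $d=3$, the cases $q=1,2,3$ of the following proposition are three of the four examples in \cite{ran}.

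\begin{proposition}\label{prop:basic}
For $1\le q\le d$, the set $[N]\sm\{qj:1\le j\le N/d\}$ is $d$-cube-free. In particular $f_d(N)\ge(1-1/d)N$.
\end{proposition}
\begin{proof}
Suppose $x_1\le\dots\le x_d$ are positive integers with sum at most $N$. Then $x_1+\dots+x_q\le qN/d$. By the pigeonhole principle some nonempty subsum of $x_1,\dots,x_q$ is divisible by $q$, and this subsum has been removed.
\end{proof}

The fourth example in \cite{ran} is a union of two intervals. In higher dimensions the same shape does strictly better than Proposition~\ref{prop:basic}.

\begin{proposition}\label{prop:two-intervals}
Let $d\ge2$ and $t\ge1$. If $N\le(4d-3)t-d$ then $f_d(N)\ge N-3t+2$. In particular $f_3(N)\ge2N/3+1$ when $N\equiv6\pmod 9$, and for $d\ge4$
\[
 \liminf_{N\to\infty}\frac{f_d(N)}N\ge1-\frac3{4d-3}>1-\frac1d.
\]
\end{proposition}
\begin{proof}
Let $A=[N]\sm([1,t-1]\cup[2t,4t-2])$. The sum of two elements of $[t,2t-1]$ is not in $A$, so a cube in $A$ has at most one generator less than $4t-1$. The sum of its generators is therefore at least $t+(d-1)(4t-1)>N$, which is impossible.
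\end{proof}

For the upper bound in Theorem~\ref{thm:general} it is enough to look at homogeneous progressions. The argument is standard (cf.~\cite{SE}), and we recall it because it is needed again in Section~\ref{sec:groups}.

\begin{proposition}\label{prop:rough}
Let $d\ge2$, and let $R$ be the set of positive integers with no prime factor $p\le d$. Then $R$ is periodic with density $\asymp1/\log d$, and the sets $\{x,2x,\dots,dx\}$ for $x\in R$ are pairwise disjoint. Consequently $N-f_d(N)\gg N/(d\log d)$ for all sufficiently large $N$.
\end{proposition}
\begin{proof}
The density is $\prod_{p\le d}(1-1/p)$, so the first claim is Mertens's theorem. If $x\in R$ and $j\le d$ then $x$ is the largest divisor of $jx$ in $R$, which gives disjointness. A $d$-cube-free subset of $[N]$ must omit an element of $\{x,\dots,dx\}$ for each $x\in R$ with $x\le N/d$.
\end{proof}

\section{Cubes of dimension three}

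In this section we prove the upper bound in Theorem~\ref{thm:three}. For a set $A$ of positive integers and $m\ge1$, define
\[
 B_m=\{x\in[m-1]:x\in A\text{ and }m-x\in A\}.
\]
We regard $B_m$ as a subset of $\Zmod m$, and note that $B_m=-B_m$. The following lemma is a version of the translation between $3$-partitions and symmetric sum-free sets used in \cite{EM}.

\begin{lemma}\label{lem:sum-free}
If $A$ is $3$-cube-free and $m\in A$ then $B_m$ is sum-free in $\Zmod m$.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, there are $x,y,z\in B_m$ with $x+y+z\in\{m,2m\}$. Replacing them by $m-x,m-y,m-z$ if necessary, we may assume $x+y+z=m$. Then $\cube(x,y,z)=\{x,y,z,m-x,m-y,m-z,m\}\subset A$.
\end{proof}

As in the work of Diananda and Yap~\cite{DY} on sum-free sets, we analyse $B_m$ by means of Kneser's theorem.

\begin{theorem}[Kneser; see {\cite[Theorem~5.5]{TV}}]
Let $B$ be a nonempty subset of a finite abelian group and let $H$ be the stabilizer of $B+B$. Then $|B+B|\ge2|B+H|-|H|$.
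\end{theorem}

The next proposition is the main step. Its extra hypotheses will be obtained afterwards by passing to a minimal counterexample.

\begin{proposition}\label{prop:main-three}
Let $m$ be odd and let $A\subset[m]$ be $3$-cube-free. Assume that $m\in A$ and that
\begin{equation}\label{eq:doubling}
 \text{there is no $j\le m/3$ with $j\in A$ and $2j\in A$.}
\end{equation}
Then $|A|<2m/3+2$.
\end{proposition}
\begin{proof}
Let $K=[m]\sm A$, and suppose for a contradiction that $|K|\le m/3-2$.

\emph{Step 1: Periodic structure.}
The set $B=B_m$ is sum-free, and $|B|\ge m-1-2|K|>m/3$. Let $H$ be the stabilizer of $B+B$ in $\Zmod m$. Put $h=|H|$ and $q=m/h$, so that $h$ and $q$ are odd, and let $S$ be the image of $B$ in $\Zmod q$. Since $B+B$ is a union of cosets of $H$, it is the full preimage of $S+S$. Hence $S$ is disjoint from $S+S$. Kneser's theorem gives $|S+S|\ge2|S|-1$, so $3|S|\le q+1$. On the other hand $h|S|\ge|B|>m/3$, so $3|S|>q$. It follows that
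\begin{equation}\label{eq:complete}
 |S|=(q+1)/3,\qquad S+S=(\Zmod q)\sm S.
\end{equation}
Since $S=-S$ we have $0\in S+S$, so $0\notin S$. As $q$ is odd, this forces $|S|\ge2$.

Call an integer \emph{inner} if its residue modulo $q$ lies in $S$, and \emph{outer} otherwise. Multiples of $q$ are outer, and twice an inner integer is outer. The outer elements of $[m-1]$ split into \emph{outer pairs} $\{x,m-x\}$, and the number of these is
\[
 \tfrac12\bigl((q-|S|)h-1\bigr)=m/3-h/6-1/2.
\]
Every element of $B$ is inner, so every outer pair meets $K$. By a \emph{defect} we mean either an inner element of $K$ or an outer pair contained in $K$. If $\sigma$ is the number of defects then $|K|=m/3-h/6-1/2+\sigma$. Our assumption on $|K|$ therefore gives
\begin{equation}\label{eq:h}
 h\ge6\sigma+9.
\end{equation}

\emph{Step 2: Multiples of $q$.}
Since $m$ is odd, each outer pair has exactly one odd member. Thus the $(h-1)/2$ odd multiples of $q$ in $[m-1]$ lie in distinct outer pairs, and by \eqref{eq:h} these pairs are not all defects. Let $x=aq$ be the least odd multiple of $q$ whose pair is not a defect. Then $x\in A$ or $m-x\in A$. The smaller odd multiples of $q$ account for $(a-1)/2$ defects. Hence at most
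\[
 i=\sigma-(a-1)/2\ge0
\]
defects consist of integers not divisible by $q$. By \eqref{eq:h},
\begin{equation}\label{eq:room}
 m/3-x\ge(2\sigma+3-a)q=2(i+1)q.
\end{equation}

\emph{Step 3: Doubling.}
We claim that
\begin{enumerate}[(a)]
\item at most $i$ positive integers $j\le m/3$ have $j$ inner and $m-2j\notin A$;
\item at most $i$ positive integers $j\le m/3$ have $2j$ inner and $m-j\notin A$.
\end{enumerate}
For $j$ as in (a), \eqref{eq:doubling} shows that either $j$ or $\{2j,m-2j\}$ is a defect. For $j$ as in (b), $j$ is outer, and \eqref{eq:doubling} shows that either $2j$ or $\{j,m-j\}$ is a defect. In each case $q\nmid j$, so the defect involves no multiple of $q$. In each case the defect also determines $j$: in (a) the number $2j$ is the even member of its pair, and in (b) the number $j$ is the smaller member of its pair. This proves the claim.

We now obtain a contradiction in each of the two cases from Step 2.

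\emph{Case $x\in A$.}
We first show that there is no outer $w\ge2m/3$ with $w,w+x\in A$. Given such a $w$, use \eqref{eq:complete} to write $w\equiv s+s'\pmod q$ with $s,s'\in S$. By \eqref{eq:h} we have $w\ge(4\sigma+6)q$, so more than $4\sigma$ integers $y\in[w-1]$ are congruent to $s$ modulo $q$. For each of them the four numbers
\[
 y,\quad w-y,\quad x+y,\quad x+w-y
\]
are inner elements of $[m]$. There are at most $\sigma$ inner elements of $K$, and each occurs in this list for at most four values of $y$. So for some $y$ all four numbers lie in $A$. Then $\cube(x,y,w-y)\subset A$, which is impossible.

Now consider the integers $j\in[2(i+1)q]$ with $2j$ inner. There are $2(i+1)|S|\ge4(i+1)$ of them. For each, $2(j+x)$ is also inner, and $j+x\le m/3$ by \eqref{eq:room}. The number $w=m-j-x$ is outer and at least $2m/3$. Hence $m-j$ and $m-(j+x)$ are not both in $A$, so one of $j$ and $j+x$ is counted in (b). Each integer counted in (b) arises from at most two values of $j$. Thus $4(i+1)\le2i$, a contradiction.

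\emph{Case $m-x\in A$.}
Let $v=m-x$. This is a multiple of $q$, and $v\ge2m/3\ge(4\sigma+6)q$. We first show that every element of $B_v$ is inner. Suppose $w\in B_v$ is outer, and write $w\equiv s+s'\pmod q$ with $s,s'\in S$. More than $4\sigma$ integers $y\in[v-1]$ are congruent to $s$ modulo $q$. For each of them define $z\in[v-1]$ by $y+z\equiv w\pmod v$, which is possible because $s'\ne0$. The numbers $y,z,v-y,v-z$ are inner, and each is an injective function of $y$. As before, for some $y$ they all lie in $A$. Then $y,z,w\in B_v$, contrary to Lemma~\ref{lem:sum-free}.

Now consider the interval $I=[m/6+x/2,\,m/3]$. By \eqref{eq:room} it has length at least $(i+1)q$, so it contains at least $(i+1)|S|\ge2(i+1)$ inner integers. The reflection $j\mapsto j'=(m+x)/2-j$ preserves $I$. Since $h$ and $a$ are odd, $(m+x)/2$ is a multiple of $q$, so $j'\equiv-j\pmod q$. The reflection therefore permutes the inner integers in $I$ without fixed points, and splits them into at least $i+1$ pairs $\{j,j'\}$. For each pair, $m-2j$ and $m-2j'$ are positive outer integers with sum $v$, so they are not both in $A$. Thus one of $j$ and $j'$ is counted in (a). This gives $i+1\le i$, a contradiction.
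\end{proof}

To arrange \eqref{eq:doubling} we use the cubes $\cube(x,x,y)$, which are also the basis of Meng's argument in cyclic groups~\cite{meng}.

\begin{proposition}\label{prop:three}
Every $3$-cube-free set $A\subset[N]$ satisfies $|A|\le2N/3+2$.
\end{proposition}
\begin{proof}
Let $e(t)=|A\cap[t]|-2t/3$ for $0\le t\le N$. If $N$ is a minimal counterexample then $e(N)>2$ and $e(t)\le2$ for all $t<N$. The function $e$ starts at $0$ and moves in steps of $1/3$ and $-2/3$. Hence $N\in A$ and $e(N-1)=2$. Also $N-1\in A$, since otherwise $e(N-2)=8/3$.

Suppose $x\le N/3$ and $x,2x\in A$. The interval $(N-3x,N]$ splits into $x$ triples $\{y,y+x,y+2x\}$. None of them is contained in $A$, because
\[
 \cube(x,x,y)=\{x,2x,y,y+x,y+2x\}.
\]
It follows that $e(N-3x)\ge e(N)>2$, contrary to minimality. So there is no such $x$.

Let $m$ be whichever of $N-1$ and $N$ is odd. Then $A\cap[m]$ satisfies the hypotheses of Proposition~\ref{prop:main-three}, but $e(m)\ge2$. This is a contradiction.
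\end{proof}

\begin{remark}
The asymptotic bound does not depend on forbidding cubes with repeated generators. Suppose $A\subset[N]$ contains $\cube(x,y,z)$ for only $o(N^3)$ triples $(x,y,z)$. Embed $[N]$ in $\Zmod p$ with $3N<p\le6N$. By the removal lemma for systems of linear equations~\cite{KSV}, we can make $A$ $3$-cube-free by deleting $o(N)$ elements, so $|A|\le(2/3+o(1))N$. In particular this holds if $A$ contains no cube with seven distinct elements.
\end{remark}

\section{Sets meeting every homogeneous progression}

We now turn to the construction for Theorem~\ref{thm:general}. The first ingredient is a form of the theorem of Spencer and Erd\H{o}s~\cite{SE} in which the set is periodic and the period is short. Control of the period is essential later, so we give a full proof.

\begin{proposition}\label{prop:progressions}
Let $k$ be an integer, let $2\le Y\le k$, and let
\[
 M=2^{\floor{\log_2k}}\prod_{2<p\le Y}p.
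\]
There is a set $K\subset\Zmod M$ of density $O(1/(k\log Y))$ that meets $\{x,2x,\dots,kx\}$ for every $x\in\Zmod M$.
\end{proposition}

The idea is to group the primes into blocks, and to multiply $x$ by the missing primes of each block that contains a prime factor of $x$. Many different $x$ are then sent to the same sparse set. A few of the largest prime factors of $x$ are left alone, in order to keep the multiplier below $k$.

\begin{proof}
Let $P$ be the set of odd primes up to $Y$, and let $L=\log_2k$. For a set $B$ of primes write $\Pi(B)$ for their product. For each integer $1\le a\le L$, partition $P\cap(2^a,2^{a+1}]$ into as few \emph{blocks} as possible, each of size at most
\[
 s_a=\max\Bigl(1,\floor{\tfrac14\sqrt{L/a}}\Bigr).
\]
We have $s_a\ge\frac18\sqrt{L/a}$, and by Chebyshev's estimate there are $O(2^a/a)$ primes in $(2^a,2^{a+1}]$. Summing over all blocks $B$ therefore gives
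\begin{equation}\label{eq:block-sum}
 \sum_B\frac1{\min B}\ll\sum_{1\le a\le L}\Bigl(\frac1{\sqrt{aL}}+\frac1{2^a}\Bigr)\ll1.
\end{equation}
If $B\subset(2^a,2^{a+1}]$ is a block then
\begin{equation}\label{eq:block-phi}
 \prod_{p\in B}\frac p{p-1}\le\prod_{2^a<n\le2^{a+1}}\frac n{n-1}=2,
\end{equation}
and for every $p\in B$
\begin{equation}\label{eq:block-size}
 \log_2\frac{\Pi(B)}{\min B}\le(s_a-1)(a+1)\le\tfrac12\sqrt{aL}\le\tfrac12\sqrt{L\log_2p}.
\end{equation}

Given $x\in\Zmod M$, let $p_1>\dots>p_R$ be the primes in $P$ that divide $x$. Let $\rho$ be the largest index such that $p_\rho>k^{1/\rho^4}$, with $\rho=0$ if there is none. Let $V=\{p_1,\dots,p_\rho\}$, and let $\cF$ be the set of blocks containing at least one of $p_{\rho+1},\dots,p_R$. Call $(V,\cF)$ the \emph{type} of $x$. Define
\[
 J=\Pi\Bigl(V\cup\bigcup_{B\in\cF}B\Bigr),\qquad
 T=\frac{J}{\Pi(V)\prod_{B\in\cF}\min B}.
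\]
These depend only on the type. The integer $t=J/(p_1\cdots p_R)$ satisfies $1\le t\le T$, because the blocks in $\cF$ are disjoint and each contains some $p_r$ with $r>\rho$. For $r>\rho$ we have $\log_2p_r\le L/r^4$, so \eqref{eq:block-size} gives
\[
 \log_2T\le\sum_{B\in\cF}\log_2\frac{\Pi(B)}{\min B}\le\sum_{r>\rho}\frac L{2r^2}\le L.
\]
Thus $1\le T\le k$. Let $b\ge0$ be the integer with $k/(2T)<2^b\le k/T$, and put
\[
 K(V,\cF)=\{z\in\Zmod M:2^b\mid z,\ \gcd(z,\Pi(P))=J\}.
\]
Then $2^btx\in K(V,\cF)$ and $2^bt\le k$. Hence the union $K$ of the sets $K(V,\cF)$, over all types that occur, meets every set $\{x,\dots,kx\}$.

It remains to bound the density of $K$. Let $\Delta=\prod_{p\in P}(1-1/p)\ll1/\log Y$. By the Chinese remainder theorem and \eqref{eq:block-phi}, the density of $K(V,\cF)$ is
\[
 \frac{\Delta}{2^b\phi(J)}\le\frac{2\Delta}k\cdot\frac T{\phi(J)}
 \le\frac{2\Delta}k\prod_{p\in V}\frac1{p-1}\prod_{B\in\cF}\frac2{\min B}.
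\]
The sum of the last product over all sets of blocks $\cF$ is $\prod_B(1+2/\min B)$, which is $O(1)$ by \eqref{eq:block-sum}. If $|V|=\rho\ge1$ then $V\subset(k^{1/\rho^4},k]$, and by Mertens's theorem the sum of $1/(p-1)$ over this range is at most $4\log\rho+O(1)$. Therefore
\[
 \sum_V\prod_{p\in V}\frac1{p-1}\le1+\sum_{\rho\ge1}\frac{(4\log\rho+O(1))^\rho}{\rho!}\ll1.
\]
So $K$ has density $O(\Delta/k)$, as required.
\end{proof}

\section{The structure of cubes in finite abelian groups}

The second ingredient describes the cubes that contain no long homogeneous progression. A sequence $S$ is \emph{zero-sum-free} if $0\notin\cube(S)$. We need two classical results.

\begin{theorem}[Olson~\cite{olson}]
If $S$ is a zero-sum-free sequence of $u$ distinct elements of a finite abelian group then $|\cube(S)|\ge u^2/9$.
\end{theorem}

\begin{theorem}[Scherk~\cite{scherk}]
Let $U$ and $V$ be finite subsets of an abelian group, both containing $0$. If $u+v=0$ with $u\in U$ and $v\in V$ only when $u=v=0$, then $|U+V|\ge|U|+|V|-1$.
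\end{theorem}

Suppose a zero-sum-free sequence $S$ is the concatenation of $S'$ and $S''$. Applying Scherk's theorem to $\cube(S')\cup\{0\}$ and $\cube(S'')\cup\{0\}$ gives
\begin{equation}\label{eq:superadditive}
 |\cube(S)|\ge|\cube(S')|+|\cube(S'')|.
\end{equation}

\begin{proposition}\label{prop:structure}
Let $d$ be larger than a suitable absolute constant, and let $S$ be a sequence of length $d$ in a finite abelian group $G$. Then $\cube(S)$ contains one of the following:
\begin{enumerate}
\item the element $0$;
\item a set $\{x,2x,\dots,kx\}$ with $x\in G$ and $k=\floor{d/8}$;
\item a set $\cube(y_1,\dots,y_t)$ of size at least $d^{5/4}$, where $t\le\ceil{4\log d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume $S$ is zero-sum-free. Let $D$ be the power of $2$ with $d^{2/3}\le D<2d^{2/3}$. Write $w(x)$ for the multiplicity of $x$ in $S$. Call $x$ \emph{heavy} if $w(x)\ge D$ and \emph{light} otherwise.

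\emph{Case 1: At least $d/2$ terms of $S$ are light.}
Let $t=\ceil{4\log d}$ and $u=\floor{d/(2tD)}$. Choose disjoint subsequences $S_1,\dots,S_t$, each consisting of $Du$ light terms. List the terms of $S_i$ with equal terms adjacent, and deal them cyclically into $D$ piles. Each pile consists of $u$ distinct elements. By Olson's theorem and \eqref{eq:superadditive},
\[
 |\cube(S_i)|\ge Du^2/9\gg d^{4/3}/(\log d)^2.
\]
As $d$ is large, $|\cube(S_i)|\ge4d^{5/4}$.

We choose $y_i\in\cube(S_i)$ one at a time, setting $Q_0=\{0\}$ and $Q_i=Q_{i-1}\cup(Q_{i-1}+y_i)$. For any nonempty $Q\subset G$ we have $\sum_{y\in G}|Q\cap(Q+y)|=|Q|^2$, so fewer than $2|Q|$ elements $y$ satisfy $|Q\cap(Q+y)|>|Q|/2$. Hence if $|Q_{i-1}|\le2d^{5/4}$ we can choose $y_i$ so that $|Q_i|\ge\frac32|Q_{i-1}|$. Otherwise we choose $y_i$ arbitrarily. Since $(3/2)^t\ge d^{3/2}$, we end with $|Q_t|\ge2d^{5/4}$. The subsequences $S_i$ are disjoint, so
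\[
 Q_t\sm\{0\}=\cube(y_1,\dots,y_t)\subset\cube(S),
\]
and (3) holds.

\emph{Case 2: At least $d/2$ terms of $S$ are heavy.}
Let $x$ and $y$ be distinct heavy elements. If the $D^2$ sums $ax+by$ with $0\le a,b<D$ are distinct, then (3) holds with the $2\log_2D$ generators
\[
 x,2x,4x,\dots,(D/2)x,\quad y,2y,4y,\dots,(D/2)y.
\]
We may therefore assume that $ax=by$ for some integers $a,b$, not both zero, with $|a|,|b|<D$. If $ab\le0$ then $|a|x+|b|y=0$, contrary to $S$ being zero-sum-free. So we can take $1\le a,b<D$.

For heavy $x$ and $y$, write $x\to y$ if $ax=by$ for some $1\le b\le a<D$. Then $x\to x$, and we have just seen that $x\to y$ or $y\to x$ for every pair of heavy elements. Summing over heavy elements only, we obtain
\[
 \sum_xw(x)\sum_{y:\,x\to y}w(y)\ge\frac12\Bigl(\sum_xw(x)\Bigr)^2.
\]
Hence some heavy $x$ satisfies $\sum_{y:\,x\to y}w(y)\ge d/4$.

For each $y\ne x$ with $x\to y$, fix a relation $ax=by$ as above, and collect the copies of $y$ into $\floor{w(y)/b}$ disjoint groups of size $b$. Each group has sum $ax$. The subset sums of the copies of $x$ are $0,x,\dots,w(x)x$. Since $a<D\le w(x)$, adjoining a group lengthens this progression by $a$ terms and leaves no gap. In total the copies of $y$ lengthen it by
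\[
 a\floor{w(y)/b}\ge b\floor{w(y)/b}\ge w(y)/2
\]
terms, where we used $w(y)\ge b$. After adjoining all the groups for all such $y$, we find that $jx\in\cube(S)$ for $1\le j\le d/8$. Thus (2) holds.
\end{proof}

\section{Densities}

We can now assemble the proofs of the two density theorems.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The lower bound is Proposition~\ref{prop:basic} and the upper bound is Proposition~\ref{prop:three}.
\end{proof}

The remaining step is a union bound over cubes. Arguments of this kind were used by Erd\H{o}s and Spencer~\cite{ES} for the finite sums theorem, and by Conlon, Fox, and Sudakov~\cite{CFS} for Hilbert cubes in random sets. It succeeds here because the modulus in Proposition~\ref{prop:progressions} is small.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is Proposition~\ref{prop:rough}. The preimage in $[N]$ of a $d$-cube-free subset of $\Zmod M$ is $d$-cube-free, so for the lower bound it suffices to prove the statement about $\Zmod M$. By increasing $C$ we may assume that $d$ is large.

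Apply Proposition~\ref{prop:progressions} with $k=\floor{d/8}$ and $Y=d^{1/8}$. We obtain a modulus $M$ and a set $K_0\subset\Zmod M$ of density $O(1/(d\log d))$ that meets every set $\{x,\dots,kx\}$. Taking $x=0$ shows that $0\in K_0$. By Chebyshev's estimate, $\log M\ll d^{1/8}$.

Let $K_1\subset\Zmod M$ be a random set containing each element independently with probability $d^{-17/16}$. A given set of size at least $d^{5/4}$ is disjoint from $K_1$ with probability at most $\exp(-d^{3/16})$. The number of sets as in Proposition~\ref{prop:structure}(3) is at most
\[
 M^{\ceil{4\log d}+1}=\exp\bigl(O(d^{1/8}\log d)\bigr).
\]
So, as $d$ is large, $K_1$ meets all of them with probability greater than $1/2$. By Markov's inequality, $K_1$ has density at most $2d^{-17/16}$ with probability at least $1/2$. Fix $K_1$ with both properties.

By Proposition~\ref{prop:structure}, $K_0\cup K_1$ meets every $d$-cube in $\Zmod M$. Its density is $O(1/(d\log d))$, and its complement is the required set.
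\end{proof}

\section{Permutations with many cycles}\label{sec:groups}

The upper bound in Theorem~\ref{thm:groups} follows directly from Theorem~\ref{thm:general}. For the lower bound we need permutations that no transitive subgroup can cover. The following classical result handles the primitive subgroups (see also \cite{jones} for a stronger statement).

\begin{theorem}[Marggraf; see {\cite[Theorem~13.5]{wielandt}}]
A primitive subgroup of $S_n$ that contains a cycle of length $y$, where $1<y<n/2$, contains $A_n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
\emph{Upper bound.}
Let $K$ be the complement in $[n-1]$ of a largest $d$-cube-free subset. By Theorem~\ref{thm:general}, $|K|\ll n/(d\log d)$. Suppose $\pi\in G$ has more than $d$ cycles. The lengths of any $d$ of them generate a cube in $[n-1]$, which must meet $K$. So $\pi$ has an invariant set of some size $k\in K$, and lies in a conjugate of $(S_k\times S_{n-k})\cap G$.

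\emph{Lower bound.}
Choose $\ell\in\{d,d+1\}$ so that permutations with $\ell+2$ cycles are odd if $G=S_n$ and even if $G=A_n$. Let $\cC$ be a family of at most $\eps n/(d\log d)$ proper subgroups of $G$, where $\eps>0$ is a small absolute constant. For each intransitive member of $\cC$, choose one orbit length $k$, and put $k$ and $n-k$ into a set $K$. Then $|K|\le2\eps n/(d\log d)$. We will find an uncovered permutation of cycle type
\[
 (\underbrace{x,\dots,x}_{\ell},y,z).
\]

First we choose $x$. Let $X=n/(4\ell)$, and let $R$ be the set of $x\le X$ with no prime factor $p\le\ell$. By Proposition~\ref{prop:rough} we have $|R|\gg X/\log d$. By the same proposition, if $\eps$ is small then at least three quarters of the elements $x\in R$ satisfy
\begin{equation}\label{eq:x}
 jx\notin K\qquad(1\le j\le\ell).
\end{equation}
Put $u_x=x(n-\ell x)$. A prime $p>\ell$ divides $u_x$ for at most $2(X/p+1)$ values of $x\le X$. Hence
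\[
 \sum_{x\in R}\ \sum_{p>\ell,\ p\mid u_x}\frac1p\le\sum_{\ell<p\le n}\frac2p\Bigl(\frac Xp+1\Bigr)\ll\frac X\ell+\log\log n\ll|R|.
\]
The inner sum is therefore $O(1)$ for at least half of the elements $x\in R$. For such $x$, Mertens's theorem gives $\phi(u_x)/u_x\gg1/\log d$. Fix $x\in R$ satisfying this bound and \eqref{eq:x}.

Next we choose $y$. By inclusion--exclusion and the divisor bound $\tau(u_x)\le n^{o(1)}$, there are $\gg n/\log d$ integers $y\in[2,n/4]$ coprime to $u_x$. Discard $y$ if, for some $0\le j\le\ell$, either
\begin{enumerate}[(a)]
\item $y+jx\in K$, or
\item one of $y+jx$ and $n-y-jx$ divides $nx$.
\end{enumerate}
The number discarded is at most $(\ell+1)(|K|+2\tau(nx))\ll\eps n/\log d$, so some $y$ remains if $\eps$ is small. Let $z=n-\ell x-y$. Then $z\ge n/2$ and $\gcd(y,xz)=1$. Let $\pi$ have the cycle type above. Then $\pi\in G$, and $\pi$ has more than $d$ cycles. Suppose $\pi$ lies in a conjugate $H$ of a member of $\cC$.

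\emph{Case 1: $H$ is intransitive.}
Then $\pi$ preserves two complementary sets whose sizes are both in $K$. One of them avoids the $z$-cycle, so its size is $jx$ or $y+jx$ for some $j\le\ell$. This contradicts \eqref{eq:x} or the exclusion of (a).

\emph{Case 2: $H$ is transitive and imprimitive.}
Let $b$ be the block size, so $b\mid n$ and $1<b\le n/2$. If $\pi$ has an orbit of length $c$ on the blocks, then the union of these blocks has size $bc$ and is a union of cycles whose lengths are divisible by $c$ (cf.~\cite[Lemma~3.1]{EM}).

Consider first the union containing the $y$-cycle. If it contains another cycle then $c=1$, since $\gcd(y,xz)=1$. In that case $b=y+jx$ or $b=y+jx+z$ for some $j\le\ell$. The former was excluded in (b), and the latter exceeds $n/2$. So this union is just the $y$-cycle, and $b\mid y$.

Now consider the union containing the $z$-cycle. If it contains an $x$-cycle then $c\mid x$. Its size $bc$ then divides $nx$ and has the form $n-y-jx$ with $0\le j\le\ell$, which was excluded in (b). So this union is just the $z$-cycle, and $b\mid z$. This contradicts $\gcd(y,z)=1$.

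\emph{Case 3: $H$ is primitive.}
The power $\pi^{xz}$ is a $y$-cycle, so $H\ge A_n$ by Marggraf's theorem. As $H$ is proper, we must have $G=S_n$ and $H=A_n$. But then $\pi$ is odd, a contradiction.

Thus $\pi$ is not covered, and $\gamma_d(G)>\eps n/(d\log d)$.
\end{proof}

\begin{thebibliography}{CFS14}

\bibitem[BPS13]{BPS}
D.~Bubboloni, C.~E.~Praeger, and P.~Spiga, \emph{Normal coverings and pairwise generation of finite alternating and symmetric groups}, J. Algebra \textbf{390} (2013), 199--215.

\bibitem[CFS14]{CFS}
D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Short proofs of some extremal results}, Combin. Probab. Comput. \textbf{23} (2014), 8--28.

\bibitem[DY69]{DY}
P.~H.~Diananda and H.~P.~Yap, \emph{Maximal sum-free sets of elements of finite groups}, Proc. Japan Acad. \textbf{45} (1969), 1--5.

\bibitem[EM25]{EM}
S.~Eberhard and C.~Mellon, \emph{Normal covering numbers for $S_n$ and $A_n$ and additive combinatorics}, Bull. Lond. Math. Soc. \textbf{57} (2025), 3307--3325; arXiv:2410.06999.

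\bibitem[ES89]{ES}
P.~Erd\H{o}s and J.~Spencer, \emph{Monochromatic sumsets}, J. Combin. Theory Ser. A \textbf{50} (1989), 162--163.

\bibitem[Jon14]{jones}
G.~A.~Jones, \emph{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165.

\bibitem[KSV12]{KSV}
D.~Kr\'al', O.~Serra, and L.~Vena, \emph{A removal lemma for systems of linear equations over finite fields}, Israel J. Math. \textbf{187} (2012), 193--207.

\bibitem[LW19]{LW}
J.~Long and A.~Z.~Wagner, \emph{The largest projective cube-free subsets of $\mathbb Z_{2^n}$}, European J. Combin. \textbf{81} (2019), 156--171.

\bibitem[Men26]{meng}
Y.~Meng, \emph{On cube-free problems}, Electron. J. Combin. \textbf{33} (2026), Paper P1.16; arXiv:2311.12318.

\bibitem[Ols75]{olson}
J.~E.~Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem[Rad33]{rado}
R.~Rado, \emph{Studien zur Kombinatorik}, Math. Z. \textbf{36} (1933), 424--480.

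\bibitem[Ran26]{ran}
\v{Z}.~Ran\dj elovi\'c, \emph{3-cube-free sets in cyclic groups}, preprint (2026), arXiv:2611.23559.

\bibitem[Sch55]{scherk}
P.~Scherk, \emph{Distinct elements in a set of sums}, Amer. Math. Monthly \textbf{62} (1955), 46--47.

\bibitem[SE95]{SE}
J.~Spencer and P.~Erd\H{o}s, \emph{A problem in covering progressions}, Studia Sci. Math. Hungar. \textbf{30} (1995), 149--154.

\bibitem[TV06]{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem[Wie64]{wielandt}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
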